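\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hypertrees with prescribed homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $c>0$ such that for all $2\le k\le n-4$, every finite abelian group of order at most $\exp\big(c\binom{n-2}{k}\big)$ is the homology group $H_{k-1}$ of a $k$-dimensional hypertree on $n$ vertices. This is optimal up to the value of $c$. As $k$ tends to infinity, it gives an asymptotic formula for the number of vertices needed to realize any given torsion group. This settles a conjecture of Newman: the conjectured bound holds for the groups above an explicit threshold, and fails below it.

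For fixed $k$, we show that the smallest hypertree with homology $\Z/m\Z$ has $(1+o(1))(k!\log m/\gamma_k)^{1/k}$ vertices, where $\frac12\log\frac{k+1}{e}\le\gamma_k\le\frac12\log(k+1)$. The building blocks of this construction are determinantal random hypertrees.
\end{abstract}

\section{Introduction}

Kalai \cite{Kalai} discovered that the homology group $H_{k-1}(C)$ of a $k$-dimensional hypertree $C$ on $n$ vertices can have order $\exp(\Theta(n^k))$. His proof is an averaging argument, so it does not tell us which groups occur. We show that all of them do, until we get close to the largest possible order.

Our first theorem is uniform in the dimension.

\begin{theorem}\label{thmUniform}
There is an absolute constant $c>0$ with the following property. If $2\le k\le n-4$, and $G$ is a finite abelian group with
\[\log|G|\le c\binom{n-2}{k},\]
then $G\cong H_{k-1}(C)$ for some $k$-dimensional hypertree $C$ on $n$ vertices.
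\end{theorem}

This is best possible up to the value of $c$, see Remark \ref{remOptimal}. For a fixed dimension, we have a more precise result. Let $t_k(G)$ be the smallest number of vertices of a $k$-dimensional hypertree $C$ with $H_{k-1}(C)\cong G$. Let $r(G)$ be the smallest number of generators of $G$.

\begin{theorem}\label{thmFixed}
For every $k\ge 2$, there is a constant $\gamma_k$ with
\[\frac12\log\frac{k+1}{e}\le \gamma_k\le \frac12\log(k+1)\]
such that for any sequence $G_i$ of nontrivial finite abelian groups with $r(G_i)/\log|G_i|\to 0$, we have
\[\lim_{i\to\infty}\frac{\log|G_i|}{\binom{t_k(G_i)}{k}}=\gamma_k.\]
In particular, $t_k(\Z/m\Z)=(1+o(1))\left(k!\log m/\gamma_k\right)^{1/k}$ as $m\to\infty$.
\end{theorem}

Thus, if $M$ is the largest order of a cyclic homology group of a $k$-dimensional hypertree on $n$ vertices, then every cyclic group of order at most $M^{1-o(1)}$ also occurs on $n$ vertices.

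We continue with the definitions and the history of the problem. All logarithms are natural, unless a base is indicated.

A $k$-dimensional simplicial complex $C$ on the vertex set $[n]$ is a hypertree if its $(k-1)$-skeleton is complete, the number of its $k$-faces is $\binom{n-1}{k}$, and $H_{k-1}(C)$ is finite. We write $\mathcal C(n,k)$ for the set of these complexes. Kalai \cite{Kalai} proved that
\begin{equation}\label{eqKalai}
\sum_{C\in\mathcal C(n,k)}|H_{k-1}(C)|^2=n^{\binom{n-2}{k}}.
\end{equation}
He also proved that if $G$ is the torsion subgroup of $H_{k-1}(X)$ for any $k$-dimensional complex $X$ on $n$ vertices, then
\begin{equation}\label{eqUpper}
\log|G|\le \frac12\log(k+1)\binom{n-2}{k}.
\end{equation}
So by Theorem \ref{thmFixed}, for large $k$, the bound \eqref{eqUpper} is asymptotically attained by every sufficiently large cyclic group. An analogous statement for the determinants of $0$-$1$ matrices was recently proved by Shitov, see the discussion in \cite{Jain}.

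The question of how few vertices are needed for a given torsion group was raised by Palmieri, and Speyer gave a construction with a logarithmic number of vertices \cite{MO}. Following Newman~\cite{NewmanSmall}, let $T_k(G)$ be the smallest number of vertices of a $k$-dimensional complex $X$ such that the torsion subgroup of $H_{k-1}(X)$ is isomorphic to $G$. Clearly, $T_k(G)\le t_k(G)$. Newman \cite{NewmanSmall} proved that $T_k(G)$ has order $(\log|G|)^{1/k}$ for any fixed $k\ge2$. The best dependence on $k$ that we are aware of is
\[T_k(G)\le 50\,k\,(\log|G|)^{1/k},\]
which is from his thesis \cite{NewmanThesis}, see also \cite{NewmanHomotopy}. In terms of $\log|G|$, this differs from \eqref{eqUpper} by a factor which is exponential in $k$, and it says nothing when $n$ is only a few times larger than $k$. At the end of \cite{NewmanHomotopy}, Newman conjectured that for every finite abelian group $G$,
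\begin{equation}\label{eqNewman}
T_k(G)\le (1+o_k(1))\frac{k}{e\log 2}(\log|G|)^{1/k}.
\end{equation}

Theorem \ref{thmUniform} determines $T_k(G)$ asymptotically for every group. For $\lambda\ge1$, let
\[\varphi(\lambda)=\frac{\lambda^\lambda}{(\lambda-1)^{\lambda-1}},\]
where $\varphi(1)=1$. Note that $\varphi(\lambda)/\lambda$ is strictly increasing from $1$ to $e$.

\begin{corollary}\label{corNewman}
Let $G$ be a nontrivial finite abelian group, and let $k\ge2$. Define $\lambda\ge 1$ by $\varphi(\lambda)=\max\{1,(\log|G|)^{1/k}\}$. Then both $T_k(G)$ and $t_k(G)$ are equal to
\[\left(1+O\left(\frac{\log k}{k}\right)\right)\lambda k,\]
where the implied constant is absolute.
\end{corollary}

Let $\lambda_0\approx1.74$ be the solution of $\varphi(\lambda)/\lambda=e\log2$, and let $x_0=\varphi(\lambda_0)\approx3.28$. By Corollary~\ref{corNewman}, the inequality \eqref{eqNewman} holds uniformly for the groups with $\log|G|\ge x_0^k$. For any fixed $x<x_0$ and large $k$, it fails for every nontrivial group with $\log|G|\le x^k$. When $(\log|G|)^{1/k}$ tends to infinity, the correct constant is $1/e$ in place of $1/(e\log2)$.

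Our proofs have two points of contact with the work of M\'esz\'aros \cite{MeszarosLocal} on the local weak limit of random hypertrees. The first one is that on a tree-like piece of the Hasse diagram, a nonzero minor of the boundary matrix comes from a unique matching, so it is equal to $\pm1$. There this is used to compute the probability of a neighborhood. A similar property holds for our wires, which connect distant faces without creating any homology of their own. The second one, which we take from that work, is that the measure suggested by \eqref{eqKalai} is determinantal with an explicit projection kernel, so the probability of avoiding a set of faces is a determinant. We use this to find a hypertree whose homology is large, but needs few generators. Many copies of this hypertree are then wired together to form a counter in a very large base, in which we write down the order of the group.

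The wires are constructed in Section \ref{secWires}. Theorem \ref{thmUniform} and Corollary \ref{corNewman} are proved in Section~\ref{secUniform}, and Theorem \ref{thmFixed} is proved in Section \ref{secFixed}. The use of binary expansions in small presentations goes back to \cite{MO,NewmanSmall}. Other borrowed ideas are credited where they appear.

\section{Preliminaries}

\subsection{Presentations}

A \emph{presentation} consists of a finite set of generators and a finite list of relations, which are integer linear combinations of the generators. Its group is the abelian group defined by these data. A presentation is \emph{balanced} if it has as many relations as generators. The \emph{size} of a list of nonzero relations is the total number of binary digits of their nonzero coefficients.

If a generator has coefficient $\pm1$ in a relation, then we can express it from this relation, substitute it into the other relations, and delete both the generator and the relation. We call this an \emph{elimination}. Two presentations are \emph{equivalent} if they are connected by eliminations, their inverses, and sign changes of generators and relations. Equivalent presentations have isomorphic groups, and if one of them is balanced, then so is the other. They are \emph{equivalent over} a common set $R$ of generators if the elements of $R$ are left intact during these steps. In this case, they remain equivalent after we add the same relations on $R$ to both.

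For a finite abelian group $G$ and a prime $p$, let $r_p(G)=\dim_{\F_p}G/pG$, and let $\omega(G)=\sum_p r_p(G)$. Then $r(G)=\max_p r_p(G)$. Since $\sum_p r_p(G)\log p\le\log|G|$, for every $P\ge2$, we have
\begin{equation}\label{eqOmega}
r(G)\le\omega(G)\le\sum_{p\le P}r_p(G)+\frac{\log|G|}{\log P}.
\end{equation}

\subsection{Frames}

Let $V$ be a finite ordered set. A $k$-dimensional \emph{frame} on $V$ is a pair $(R,F)$, where $R\subset\binom Vk$ and $F\subset\binom V{k+1}$. The members of $R$ are called rows, and the members of $F$ are called columns. The matrix of the frame is the submatrix of the simplicial boundary matrix determined by $R$ and $F$. We regard a frame as a presentation. The generators are the rows, and each column gives a relation, namely, its boundary with the terms outside $R$ omitted. Changing the order of $V$ only changes the signs of generators and relations.

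\begin{lemma}\label{lemCone}
A finite abelian group $G$ is isomorphic to $H_{k-1}(C)$ for some $C\in\mathcal C(n,k)$ if and only if it is the group of a balanced $k$-dimensional frame on $[n-1]$.
\end{lemma}
\begin{proof}
Given a frame $(R,F)$ on $[n-1]$, let $C$ be the complex on $[n]$ with complete $(k-1)$-skeleton, whose $k$-faces are the members of $F$ and the sets $\tau\cup\{n\}$, where $\tau\in\binom{[n-1]}k\setminus R$. Every complex with complete $(k-1)$-skeleton and dimension at most $k$ arises in this way. It has $\binom{n-1}k$ faces of dimension $k$ exactly when $|R|=|F|$.

Restriction to the faces in $\binom{[n-1]}k$ is an isomorphism from the group of $(k-1)$-cycles of $C$ to $\Z^{\binom{[n-1]}k}$. It maps the boundary of $\tau\cup\{n\}$ to $\pm\tau$. Thus, $H_{k-1}(C)$ is the group of the frame.
\end{proof}

\begin{remark}\label{remOptimal}
Completing the $(k-1)$-skeleton does not change the torsion of $H_{k-1}$. So by the proof above, the torsion subgroup of $H_{k-1}$ of any $k$-dimensional complex on $n$ vertices can be generated by
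\[\min\left\{\binom{n-1}k,\binom{n-1}{k+1}\right\}\le2\binom{n-2}k\]
elements. Considering the groups $(\Z/2\Z)^r$, we see that Theorem \ref{thmUniform} is optimal up to the constant for every pair $(n,k)$.
\end{remark}

\begin{lemma}\label{lemDual}
The same finite groups occur as homology groups in $\mathcal C(n,k)$ and in $\mathcal C(n,n-2-k)$.
\end{lemma}
\begin{proof}
Replace every row and column of a frame on $[n-1]$ by its complement. We obtain a frame of dimension $n-2-k$, in which rows and columns have changed their roles. If $\sigma=\tau\cup\{x\}$, then the old and the new matrix entries corresponding to this pair have product $(-1)^{x-1}$. As $x=\sum_{y\in\sigma}y-\sum_{y\in\tau}y$, the new matrix is the transpose of the old one up to the signs of rows and columns. A square matrix and its transpose have isomorphic cokernels.
\end{proof}

\subsection{The determinantal measure}

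By \eqref{eqKalai}, we can define a probability measure on $\mathcal C(n,k)$ by
\[\nu_{n,k}(C)=n^{-\binom{n-2}k}|H_{k-1}(C)|^2.\]
Let $C_n$ be a random hypertree with this law. Let $I_{n,k}$ be the boundary matrix indexed by $\binom{[n]}k\times\binom{[n]}{k+1}$. We need the following facts, see \cite{Lyons} and \cite[Section 2]{MeszarosLocal}. The matrix $P_{n,k}=\frac1nI_{n,k}^TI_{n,k}$ is an orthogonal projection, and for any $F\subset\binom{[n]}{k+1}$, the probability that $F\subset C_n$ is the principal minor of $P_{n,k}$ determined by $F$.

\begin{lemma}\label{lemAvoid}
Let $Y\subset\binom{[n]}{k+1}$. For $\tau\in\binom{[n]}k$, let $\deg_Y\tau$ be the number of members of $Y$ containing~$\tau$. Then
\[\mathbb P(\text{all the $k$-faces of $C_n$ are in $Y$})\le\prod_{\tau\in\binom{[n]}k}\frac{k+\deg_Y\tau}{n}.\]
\end{lemma}
\begin{proof}
Let $B$ consist of the columns of $I_{n,k}$ which are not in $Y$. By inclusion-exclusion, the probability is
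\[\det\left(\Id-\tfrac1nB^TB\right)=\det\left(\Id-\tfrac1nBB^T\right).\]
The last matrix is positive semidefinite, because $\frac1nB^TB$ is a principal submatrix of a projection. Its diagonal entries are $(k+\deg_Y\tau)/n$. The statement follows from Hadamard's inequality.
\end{proof}

\section{Adding relations to a frame}\label{secWires}

The next lemma allows us to add arbitrary relations to a frame, provided that the rows involved are well spread.

\begin{lemma}\label{lemWires}
For every $k\ge2$, there is a $\delta=\delta(k)>0$ such that the following holds. Let $V$ and $U$ be disjoint sets with $|V|\le n$ and $|U|=u$, where $1/\delta\le u\le n$. Let $(R,F)$ be a $k$-dimensional frame on $V$, and let $R^*\subset R$. Let $Y$ be a set of new generators, and let $\mathcal L$ be a list of nonzero relations on $R^*\cup Y$. Assume that
\begin{enumerate}[\hspace{0.3cm}(1)]
\item every $(k-1)$-subset of $V$ is contained in at most $\delta u^k/n^{k-1}$ members of $R^*$;
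\item the sum of $|Y|$ and the size of $\mathcal L$ is at most $\delta u^k$.
\end{enumerate}
Then we can add rows and columns to $(R,F)$, all of which intersect $U$, so that the resulting frame on $V\cup U$ is equivalent over $R$ to the presentation obtained from $(R,F)$ by adding $Y$ and $\mathcal L$.
\end{lemma}
\begin{proof}
The implied constants in this proof depend only on $k$.

First, we simplify $\mathcal L$ by inverse eliminations. If a generator $x$ appears in $j$ relations of $\mathcal L$, we introduce copies $x_1=x,\ x_2=x_1,\dots,x_j=x_{j-1}$, and use $x_i$ in the $i$th relation. Next, we write each term $ay$ as a signed sum of some of the generators $y^{(0)}=y$, $y^{(i+1)}=y^{(i)}+y^{(i)}$, according to the binary expansion of $|a|$. Finally, we break up the long sums by introducing their partial sums. After this, each relation is a signed sum of at most three generators, with repetitions allowed. Every generator occurs at most five times in $\mathcal L$, and both $|Y|$ and the number of relations are $O(\delta u^k)$.

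Split $U$ into two nearly equal parts $U_1$ and $U_2$. Label the elements of $U_1$ by the residues modulo $|U_1|$, and classify the $k$-subsets of $U_1$ by their sums. A $(k-1)$-set is contained in at most one member of each class. If $\delta$ is small, then the $O(\delta u)$ largest classes together contain at least $|Y|$ sets. We represent the generators in $Y$ by distinct sets from these classes, and add them to the frame as rows. From this choice and from (1), we get the following.
\begin{equation}\label{eqSpread}
\text{For $1\le j\le k$, any set of size $k-j$ is contained in $O(\delta u^j)$ terms of $\mathcal L$.}
\end{equation}

Now we define the wires. Let $a=(a_1,\dots,a_k)$ and $b=(b_1,\dots,b_k)$ consist of $2k$ distinct vertices. The \emph{wire} from $a$ to $b$ has rows
\[[b_1,\dots,b_j,a_{j+1},\dots,a_k]\qquad(0\le j\le k),\]
and columns
\[[b_1,\dots,b_j,a_j,\dots,a_k]\qquad(1\le j\le k).\]
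The $j$th column contains exactly two rows of the wire, the $(j-1)$st and the $j$th, and they have opposite signs in its boundary. So the wire is a path in the Hasse diagram, and eliminating along this path identifies the oriented simplices $[a]$ and $[b]$.

Consider a relation $\pm x_1\pm\dots\pm x_s$ of $\mathcal L$, where $s\le3$. Choose pairwise disjoint sets $J,y_1,\dots,y_s\subset U_2$ with $|J|=k+1$ and $|y_i|=k$. Choose distinct $k$-subsets $f_1,\dots,f_s$ of $J$, which is possible since $k\ge2$. Fix an order on each $y_i$ and $f_i$. Add the column $J$, and for each $i$, add a wire from $x_i$ to $y_i$ and a wire from $y_i$ to $f_i$. Since $k\ge2$, we can choose the order on $x_i$ so that $f_i$ is identified with either of $\pm x_i$.

There are no unintended containments in this configuration. Indeed, $J$ contains only the rows $f_i$. Every inner row of the two wires of the $i$th term meets $y_i$, and the sets $y_i$ are disjoint from each other, from $J$, and from $V\cup U_1$. The only row disjoint from $U_2$ which can lie in a column of these two wires is $x_i$, and the only $k$-subset of $J$ which can do so is $f_i$. Thus, with a suitable choice of the orders, eliminating the wires turns the column $J$ into the required relation.

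It remains to keep the configurations of different relations apart. The \emph{footprint} of a configuration is the family of those $k$-sets which meet $U_2$ and lie in one of its columns. It contains all the new rows of the configuration. So it is enough to make the footprints pairwise disjoint.

We treat the relations one by one, and choose the vertices of $J,y_1,\dots,y_s$ uniformly at random. A footprint has $O(1)$ members. Each of them is the union of a fixed subset $\rho$ of some $x_i$ and a uniform random $j$-subset of $U_2$, where $j=k-|\rho|\ge1$. By \eqref{eqSpread}, the earlier footprints contain $O(\delta u^j)$ sets of this form with the same $\rho$. Therefore, the probability of a collision is $O(\delta)$, which is less than $1$ if $\delta$ is small.
\end{proof}

\section{The proof of Theorem \ref{thmUniform}}\label{secUniform}

The constant $\delta(k)$ in Lemma \ref{lemWires} deteriorates quickly with $k$. So we use the lemma only in dimension $2$, and we connect a large number of two-dimensional frames along a Gray code.

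\subsection{A coloring of the revolving door code}

Let $A_1,\dots,A_N$ be a list of sets of the same size such that $|A_i\triangle A_{i+1}|=2$ for all $i$. The $i$th \emph{step} is the pair $\{A_i,A_{i+1}\}$. Suppose that the steps are colored, and each color is declared to be either \emph{upper} or \emph{lower}. The \emph{connector} of the $i$th step is $K_i=A_i\cup A_{i+1}$ if its color is upper, and $K_i=A_i\cap A_{i+1}$ if its color is lower.

The next lemma plays the role of Evdokimov's long induced paths in the hypercube \cite{Evdokimov}.

\begin{lemma}\label{lemGray}
For any $0\le h\le w$, there is such a list of all the $h$-subsets of $[w]$, and a coloring of its steps with $12$ colors, such that no connector is comparable with an endpoint of another step of the same color.
\end{lemma}
\begin{proof}
We write sets as binary words, and use the revolving door code \cite{NW}. For $h\in\{0,w\}$, the list $\mathcal R(w,h)$ has one element. Otherwise, it consists of $\mathcal R(w-1,h)$ with a $0$ appended to each word, followed by the reverse of $\mathcal R(w-1,h-1)$ with a $1$ appended to each word. By induction, the first word is $1^h0^{w-h}$, and for $h\ge1$, the last word is $1^{h-1}0^{w-h}1$. It follows that every step has one of the forms
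\[\{1^p0^q10Z,\ 1^{p-1}0^{q+1}11Z\}\quad(p\ge1,\ q\ge0),\qquad\{0^q10Z,\ 0^q01Z\}\quad(p=0,\ q\ge0),\]
where $Z$ is some word. We call $(p,q)$ the type of the step. If $q\ge1$, the step gets the upper color $(p\bmod3,\ q\bmod3)$. If $q=0$, it gets the lower color $p\bmod3$.

Assume that the connector $K$ of a step of type $(p,q)$ is comparable with an endpoint $E$ of a step of type $(p',q')$, and the two steps have the same color. Then $K$ and $E$ differ in one letter.

\begin{claim}
We have $(p,q)=(p',q')$.
\end{claim}
\begin{proof}
First, let the color be lower, so $q=q'=0$. Then $K=1^{p-1}010Z$ if $p\ge1$, and $K=00Z$ if $p=0$. After changing a $0$ of $K$ to $1$, the length of the initial run of ones is within $1$ of $p$. The initial run of ones in $E$ has length within $1$ of $p'$. So $|p-p'|\le2$, and thus $p=p'$.

Now let the color be upper, so $q,q'\ge1$ and $K=1^p0^q11Z$. The word $E$ begins with $1^a0^b1$, where $(a,b)$ is either $(p',q')$ or $(\max\{p'-1,0\},q'+1)$. It is obtained from $K$ by changing the $1$ at some position $x$ to $0$. If $x\ge p$, then $(a,b)$ is one of $(p,q)$, $(p,q+1)$ and $(p-1,q+1)$. So $|p-p'|\le1$ and $|q-q'|\le1$, and the types are equal. If $x<p$, then $E$ begins with $1^{x-1}01^{p-x}0$. Here $b=1$, so $q'=1$ and $E$ begins with $1^{p'}010$. This gives $p'=x-1=p-2$, which contradicts the equality of the colors.
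\end{proof}

Among the first $p+q+2$ letters, $E$ has $p+1$ ones, while $K$ has $p$ or $p+2$ ones. So $K$ and $E$ agree after these letters, which means that the two steps are the same.
\end{proof}

\subsection{The construction}

Let $\nu=n-1$. By Lemma \ref{lemDual}, we may assume that $2\le k\le\nu/2$. Let $v_0$ be a large absolute constant. We may also assume that $\nu\ge3v_0$ and that $G$ is nontrivial. Indeed, the empty frame realizes the trivial group, and for bounded $n$ and small $c$, there is no other group to realize.

Split $[\nu]$ into an initial \emph{inner} part of size
\[v=\max\{v_0,\lfloor\nu/k\rfloor\}\le\nu/2,\]
and an \emph{outer} part of size $w=\nu-v$. Let $A_1,\dots,A_N$ be the list of the $(k-2)$-subsets of the outer part given by Lemma \ref{lemGray}, so $N=\binom w{k-2}$.

\begin{claim}\label{clDensity}
We have $v^2N\ge\frac18e^{-2v_0}\binom\nu k$.
\end{claim}
\begin{proof}
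Since $v\ge\nu/(2k)$, we have $\binom\nu k\le8v^2\binom{\nu-2}{k-2}$. This is enough for $k=2$. If $k\ge3$, then $v\le\nu/3$, so
\[\frac{\binom{\nu-v}{k-2}}{\binom{\nu-2}{k-2}}=\prod_{i=0}^{k-3}\left(1-\frac{v-2}{\nu-2-i}\right)\ge\left(1-\frac{2v}\nu\right)^k\ge e^{-4vk/\nu}\ge e^{-2v_0}.\qedhere\]
\end{proof}

Write $G=\bigoplus_i\Z/m_i\Z$, where $m_i\ge2$. We give a balanced presentation of $G$ with generators $x_j,y_j$ for $0\le j\le T$. We call $(x_j,y_j)$ the $j$th state. We have the relations $y_0=0$ and $y_T=0$, and for each $0\le j<T$, the two relations of one of the following operations:
\begin{enumerate}[\hspace{0.3cm}(1)]
\item reading a digit $b\in\{0,1\}$: $\ x_{j+1}=x_j$ and $y_{j+1}=2y_j+bx_j$;
\item restarting: $\ y_j=0$ and $y_{j+1}=0$;
\item waiting: $\ x_{j+1}=x_j$ and $y_{j+1}=y_j$.
\end{enumerate}
We read the binary digits of $m_1$ starting from the most significant one, restart, read the digits of $m_2$, and so on. The resulting group is $G$, and we used at most $3\log_2|G|$ operations.

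Let $c_1>0$ be a small absolute constant, which does not depend on $v_0$. By Claim \ref{clDensity}, if $c$ is small enough, then $3\log_2|G|\le\lfloor c_1v^2\rfloor N$. After adding waiting operations, we can cut the sequence of operations into $N$ nonempty segments of length at most $c_1v^2$. Each segment gets its own copy of its first and last state. The relation $y_0=0$ belongs to the first segment, and $y_T=0$ belongs to the last one. Our task is to realize the segments, and to identify the last state of each segment with the first state of the next one.

In the inner part, fix $24$ disjoint triples $\sigma_{\kappa,z}$, where $\kappa$ is a color and $z\in\{x,y\}$. Fix a pair $\tau_{\kappa,z}\subset\sigma_{\kappa,z}$ in each of them. The \emph{ports} of the $i$th segment are the pairs $\tau_{\kappa,x}$ and $\tau_{\kappa,y}$, where $\kappa$ runs over the colors of the at most two steps at $A_i$. These two colors are different by Lemma \ref{lemGray}. To the relations of the segment, we add relations saying that the ports of the incoming step are equal to the two generators of the first state, and the ports of the outgoing step are equal to the two generators of the last state, up to signs to be chosen below.

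Apply Lemma \ref{lemWires} in dimension $2$. Here $V$ is the union of the $24$ triples, $U$ is the rest of the inner part, and the parameter $n$ of the lemma is $|U|$. The set $R=R^*$ consists of the ports, and $F=\emptyset$. The conditions hold if $c_1$ is small and $v_0$ is large. We obtain a two-dimensional frame $(R_i,F_i)$ on the inner part which realizes the $i$th segment. Apart from the ports, all of its rows and columns intersect $U$.

We define a $k$-dimensional frame on $[\nu]$. For every $i$, take the rows $\tau\cup A_i$ with $\tau\in R_i$, and the columns $\sigma\cup A_i$ with $\sigma\in F_i$. For each step $\{A_i,A_{i+1}\}$ with color $\kappa$ and connector $K_i$, and for both $z\in\{x,y\}$, we also take
\begin{itemize}
\item the column $\tau_{\kappa,z}\cup K_i$, if $\kappa$ is upper;
\item the row $\sigma_{\kappa,z}\cup K_i$ and the columns $\sigma_{\kappa,z}\cup A_i$ and $\sigma_{\kappa,z}\cup A_{i+1}$, if $\kappa$ is lower.
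\end{itemize}

Let us list the rows contained in each column. The inner part of any row is either a pair or one of the triples $\sigma_{\kappa,z}$. So a column $\sigma\cup A_i$ with $\sigma\in F_i$ contains only rows of the $i$th frame, with the same signs as in $(R_i,F_i)$. A column $\tau_{\kappa,z}\cup K_i$ contains the rows $\tau_{\kappa,z}\cup A_j$ such that $A_j\subset K_i$ and $A_j$ is an endpoint of a step of color $\kappa$. By Lemma \ref{lemGray}, this means $j\in\{i,i+1\}$. Finally, by the same lemma, each of the two columns $\sigma_{\kappa,z}\cup A_j$, $j\in\{i,i+1\}$, of a lower step contains exactly two rows, namely, $\tau_{\kappa,z}\cup A_j$ and $\sigma_{\kappa,z}\cup K_i$.

In both cases, after eliminating the extra row of a lower step, we get the single relation
\[\tau_{\kappa,z}\cup A_i=\pm\,\tau_{\kappa,z}\cup A_{i+1}.\]
The sign depends only on the sets involved, so we can compensate for it when we choose the signs at the ports. Then our frame is equivalent to the balanced presentation of $G$ above. Theorem \ref{thmUniform} follows from Lemma \ref{lemCone}.\qed

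\subsection{The proof of Corollary \ref{corNewman}}

For integers $n\ge k$, we have the standard estimate
\[\frac{\varphi(n/k)^k}{\sqrt{8k}}\le\binom nk\le\varphi(n/k)^k.\]
Also, $\varphi(a\lambda)\ge a\varphi(\lambda)$ for all $a\ge1$. We may assume that $c\le1$ in Theorem \ref{thmUniform}.

Let $a=(\sqrt{8k}/c)^{1/k}$ and $n=\lceil a\lambda k\rceil+4$. Then $n\ge k+4$ and $c\binom{n-2}k\ge\varphi(\lambda)^k\ge\log|G|$. So $t_k(G)\le a\lambda k+5$.

Conversely, let $n=T_k(G)$, so $n>k$, and let $b=(\log(k+1))^{1/k}\ge1$. By \eqref{eqUpper}, we have $\log|G|\le\varphi(bn/k)^k$, and thus $\lambda k\le bn$. Both $a$ and $b$ are $1+O(\log k/k)$, and $T_k(G)\le t_k(G)$, so the corollary follows.\qed

\section{The proof of Theorem \ref{thmFixed}}\label{secFixed}

In this section, $k\ge2$ is fixed. We define
\begin{equation}\label{eqGamma}
\gamma_k=\lim_{\eta\to0^+}\sup\left\{\frac{\log|G|}{\binom{t_k(G)}k}\ \middle|\ 1\le r(G)\le\eta\log|G|\right\}.
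\end{equation}
By \eqref{eqUpper}, we have $\gamma_k\le\frac12\log(k+1)$. It is clear from the definition that the $\limsup$ in Theorem \ref{thmFixed} is at most $\gamma_k$. So the theorem follows from the next two propositions.

\begin{proposition}\label{propLower}
We have $\gamma_k\ge\frac12\log\frac{k+1}e>0$.
\end{proposition}

\begin{proposition}\label{propBuild}
Let $0<\gamma<\gamma_k$. Assume that the finite abelian groups $G=G(n)$ satisfy $\log|G|\le\gamma\binom nk$ and $r(G)=o(n^k)$. Then $t_k(G)\le n$ for all large $n$.
\end{proposition}

\subsection{Random hypertrees as building blocks}

For $k=2$, the next lemma follows from the results of M\'esz\'aros \cite{MeszarosMod2,MeszarosLimit}. We follow his plan of estimating the expected number of cocycles, but we use a sampling argument in place of graph limits.

\begin{lemma}\label{lemFew}
If $C_n$ has law $\nu_{n,k}$, then $r(H_{k-1}(C_n))/n^k$ tends to $0$ in probability.
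\end{lemma}
\begin{proof}
By \eqref{eqUpper} and \eqref{eqOmega}, it is enough to prove the statement with $r_p$ in place of $r$, for each fixed prime $p$. Let $Z_n$ be the number of $(k-1)$-cocycles of $C_n$ over $\F_p$. Then $p^{r_p(H_{k-1}(C_n))}\le Z_n$. By Markov's inequality, it is enough to show that $\mathbb EZ_n\le e^{o(N)}$, where $N=\binom nk$.

Let $f:\binom{[n]}k\to\F_p$. For $x\notin\tau$, let $f_x(\tau)$ be the unique value which, put in place of $f(\tau)$, makes the coboundary of $f$ vanish on $\tau\cup\{x\}$. For $x\in\tau$, let $f_x(\tau)=f(\tau)$. In both cases, $f_x(\tau)$ depends only on the values of $f$ on the sets containing $x$. Let $\mu_f(\tau)$ be the proportion of $x\in[n]$ such that $f_x(\tau)=f(\tau)$. Applying Lemma \ref{lemAvoid} to the family of sets where the coboundary of $f$ vanishes, we get
\[\mathbb EZ_n\le\sum_f\prod_\tau\mu_f(\tau).\]

Fix $0<\varepsilon<1/2$, and let $K=\lceil\varepsilon^{-3}\rceil$. For $\xi\in[n]^K$ and $a\in\F_p$, let $\pi(\tau,a)$ be the proportion of the indices $i$ with $f_{\xi_i}(\tau)=a$. Call $\tau$ bad if $\mu_f(\tau)>\pi(\tau,f(\tau))+\varepsilon$. For a uniform random $\xi$, each $\tau$ is bad with probability at most $\varepsilon$ by Chebyshev's inequality. So for every $f$, we can fix a $\xi$ with at most $\varepsilon N$ bad sets.

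Classify the functions $f$ according to $\xi$, the values of $f$ on the sets meeting $\xi$, and the family $\mathcal B$ of bad sets. There are at most $n^Kp^{Kn^{k-1}}(e/\varepsilon)^{\varepsilon N}$ classes. The function $\pi$ is the same within a class, so the contribution of a class to the sum is at most
\[p^{|\mathcal B|}\prod_{\tau\notin\mathcal B}\sum_{a\in\F_p}(\pi(\tau,a)+\varepsilon)\le p^{\varepsilon N}(1+p\varepsilon)^N.\]
Therefore,
\[\limsup_{n\to\infty}\frac{\log\mathbb EZ_n}N\le\varepsilon\log\frac{ep}\varepsilon+p\varepsilon.\]
Letting $\varepsilon\to0$, we get the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propLower}]
We repeat Kalai's averaging argument. Since $\binom n{k+1}=\frac n{k+1}\binom{n-1}k$, we have $|\mathcal C(n,k)|\le\left(\frac{en}{k+1}\right)^{\binom{n-1}k}$. So by the definition of $\nu_{n,k}$, with probability at least $1/2$,
\[|H_{k-1}(C_n)|^2\ge\frac{n^{\binom{n-2}k}}{2|\mathcal C(n,k)|}\ge\frac12\left(\frac{k+1}e\right)^{\binom{n-1}k}n^{-\binom{n-2}{k-1}}.\]
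Together with Lemma \ref{lemFew}, this gives groups $G$ with $t_k(G)\le n$, $r(G)=o(n^k)$ and $\log|G|\ge\left(\frac12\log\frac{k+1}e-o(1)\right)\binom nk$.
\end{proof}

\begin{remark}
M\'esz\'aros \cite{MeszarosGrowth} proved that $\log|H_{k-1}(C_n)|/\binom nk$ converges in probability to a constant. The same proof shows that $\gamma_k$ is at least this constant.
\end{remark}

\subsection{Turning torsion into a large coprime pair}

For generators $g_1,\dots,g_s$ of a free abelian group of rank $h$, their \emph{height} is the largest absolute value of the determinant of $h$ of them. An element of the group is \emph{primitive} if it is nonzero modulo every prime. The next lemma is a simple case of the sieve of Ekedahl \cite{Ekedahl}. Random perturbations are used for a similar purpose in \cite{EGV}.

\begin{lemma}\label{lemPrimitive}
There is an absolute constant $K$ with the following property. Let $g_1,\dots,g_s$ be generators of $\Lambda\cong\Z^h$ with height $D$, where $h\ge2$. Let $X\ge K(1+\log(sD))$ be an integer. Then there are $x_1,\dots,x_s\in[X]$ such that $g=\sum x_ig_i$ is primitive, and the images of $g_1,\dots,g_s$ in $\Lambda/\langle g\rangle\cong\Z^{h-1}$ have height between $D/2$ and $sXD$.
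\end{lemma}
\begin{proof}
We may assume that $|\det(g_1,\dots,g_h)|=D$. Choose the $x_i$ independently and uniformly. The number $a=\det(g_1,g,g_3,\dots,g_h)$ does not depend on $x_1$, and it is an affine function of $x_2$ with slope $\pm D$. So $|a|\ge D/2$ with probability at least $1-1/X$. Also, $|a|\le sXD$.

We estimate the probability that some prime $p$ divides $g$, while $a\neq0$. Modulo any prime, two of the $g_i$ are independent. So a prime $p\le X$ divides $g$ with probability at most $(1/p+1/X)^2$, and a prime $p>X$ divides $g$ with probability at most $1/X$. The second bound is used for the at most $\log_2D$ prime divisors of $D$. For the remaining primes $p>X$, condition on $x_2,\dots,x_s$. If such a prime divides $g$, then it is one of the at most $\log_2(sXD)$ prime divisors of $a$. It does not divide $g_1$, so it excludes at most one value of $x_1$.

Thus, the total probability of failure is at most
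\[\sum_{p\le X}\left(\frac1p+\frac1X\right)^2+\frac{1+2\log_2(sXD)}X.\]
Since $\sum_pp^{-2}<1/2$, this is less than $1$ if $K$ is large. For a primitive $g$, the determinant of $h-1$ elements in $\Lambda/\langle g\rangle$ is, up to sign, their determinant together with $g$ in $\Lambda$. The bounds on the height follow.
\end{proof}

\begin{lemma}\label{lemAmplifier}
Let $(R,F)$ be a balanced $k$-dimensional frame with a finite nontrivial group $G_0$. There are subsets $F^*\subset F$ and $R^*\subset R$ with $|R^*|\le(k+2)\omega(G_0)$ such that the following holds for all large $L$. Take $L$ disjoint copies of the presentation $(R,F\setminus F^*)$. We can add two generators $a,b$, and a list of relations involving only $a$, $b$ and the copies of $R^*$, such that
\begin{enumerate}[\hspace{0.3cm}(1)]
\item the size of the list is at most $(k+2)\omega(G_0)L+O(\log L)$;
\item the number of generators exceeds the number of relations by one, and the group is $\Z$;
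\item $a$ and $b$ represent coprime integers $\alpha$ and $\beta$, where $|\alpha|<|\beta|$ and
\[\log|\beta|\ge L\log|G_0|-O(1).\]
\end{enumerate}
The implied constants depend on the frame, but not on $L$.
\end{lemma}
\begin{proof}
Let $A$ be the matrix of the frame. For each prime $p$ dividing $|G_0|$, choose a maximal square submatrix of $A$ which is invertible modulo $p$. Match the $r_p(G_0)$ rows outside this submatrix with the $r_p(G_0)$ columns outside it. Taking all the primes together, we get $t\le\omega(G_0)$ distinct positions of the matrix. Let $E_1,\dots,E_t$ be the corresponding matrix units.

Let $F^*$ be the set of the columns of these positions. Let $R^*$ consist of the rows of these positions, and of the rows contained in the members of $F^*$. We call the members of $R^*$ and their copies \emph{marked}. Then $|R^*|\le(k+2)t$. By the choice of the positions, the columns outside $F^*$ are independent modulo every prime, and the marked rows generate $G_0$.

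The polynomial $\det(A+\sum z_iE_i)$ has degree at most one in each variable, and it is nonzero modulo every prime $p$. Indeed, if $p$ does not divide $|G_0|$, then the constant term is nonzero modulo $p$. Otherwise, the minor chosen for $p$ is one of the coefficients, up to sign. Let
\[B(z)=A+\sum_{i=1}^tz^{2^{i-1}}E_i.\]
This substitution sends distinct monomials to distinct powers of $z$. So $\det B(z)$ is nonzero modulo every prime, and its degree is less than $2^t$.

Let $M$ be the integer matrix of the map $(\Z[z]/(z^L))^F\to(\Z[z]/(z^L))^R$ given by $B(z)$. It is block triangular with $L$ diagonal blocks equal to $A$. Therefore, $|\det M|=|G_0|^L$, and the marked rows generate $\coker M$.

\begin{claim}\label{clCorank}
Modulo every prime, the corank of $M$ is less than $2^t$.
\end{claim}
\begin{proof}
The cokernel of $M$ over $\F_p$ is a quotient of the cokernel of $B(z)$ over $\F_p[z]$. The dimension of the latter over $\F_p$ is the degree of $\det B(z)$ modulo $p$.
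\end{proof}

The columns of $M$ which come from $F\setminus F^*$ are exactly the relations of the $L$ copies of $(R,F\setminus F^*)$. The other columns involve only marked rows, and their total size is at most $(k+2)tL$.

For each prime $p$ dividing $|G_0|$, extend the columns coming from $F\setminus F^*$ to a maximal set of columns of $M$ which is independent modulo $p$. Let $J$ be the set of the columns which are left out for at least one $p$. By Claim \ref{clCorank}, the number $h=|J|\ge1$ is bounded independently of $L$. The columns outside $J$ are independent modulo every prime. We take them as our relations. The resulting group $\Lambda$ is free of rank $h$.

Again by Claim \ref{clCorank}, a bounded number of marked rows generate $\coker M$. Let $g_1,\dots,g_s\in\Lambda$ be the images of these rows and of the columns in $J$. They generate $\Lambda$. We have $s=O(1)$, and each $g_i$ is a combination of marked rows of size $O(1)$. The determinant of any $h$ of the $g_i$ is, up to sign, the determinant of the matrix obtained from $M$ by putting them in place of the columns in $J$. So by Hadamard's inequality, their height $D$ satisfies
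\[|G_0|^L\le D\le e^{O(L)}.\]

Apply Lemma \ref{lemPrimitive} $h-1$ times with $X=L^2$, each time adding the relation $g=0$. These relations have total size $O(\log L)$. Now the group is $\Z$, and $D'=\max|g_i|$ satisfies $2^{1-h}|G_0|^L\le D'\le e^{O(L)}$.

Finally, apply Lemma \ref{lemPrimitive} to $\Z^2$ with the generators $(g_i,0)$ and $(0,g_i)$, which have height $D'^2$. We get a primitive vector $(\alpha,\beta)$, where $\alpha$ and $\beta$ are combinations of the $g_i$ with coefficients at most $L^2$. Its determinant with one of the generators is at least $D'^2/2$ in absolute value. So after exchanging $\alpha$ and $\beta$ if necessary, we have $|\beta|\ge|\alpha|$ and $|\beta|\ge D'/2>1$. Then $|\alpha|<|\beta|$ by coprimality. We add the generators $a$ and $b$, and two relations defining them as these combinations.
\end{proof}

We call the presentation given by Lemma \ref{lemAmplifier} an \emph{amplifier}.

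\subsection{Writing down an integer}

The next lemma uses an expansion in the rational base $\beta/\alpha$, see \cite{AFS} for such number systems.

\begin{lemma}\label{lemDigits}
Fix an amplifier, and let $2\le m\le|\beta|^\ell$. Take $\ell$ disjoint copies of the amplifier. By adding $O_\beta(1)$ generators, and relations of total size at most $3\ell+O_\beta(1)$, we can obtain a balanced presentation of $\Z/m\Z$. The new relations involve only the new generators and the copies of $a$ and $b$.
\end{lemma}
\begin{proof}
Let $a_i,b_i$ be the distinguished generators of the $i$th copy. Add the relations $b_i=a_{i+1}$ for $1\le i<\ell$. The resulting group is generated by $e_1,\dots,e_\ell$ subject to $\beta e_i=\alpha e_{i+1}$. The maximal minors of this system are $\pm\alpha^{\ell-i}\beta^{i-1}$, and their greatest common divisor is $1$. So the group is $\Z$, and $e_i$ represents $\alpha^{\ell-i}\beta^{i-1}$. Let $y_0=a_1$, and let $y_i=b_i$ for $1\le i\le\ell$. Then $y_i$ represents $\alpha^{\ell-i}\beta^i$.

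Let $m_0=m$. For $0\le i<\ell$, choose $0\le c_i<|\beta|$ such that
\[m_{i+1}=\frac{m_i-c_i\alpha^{\ell-i}}\beta\]
is an integer, and set $c_\ell=m_\ell$. Then $m=\sum_{i=0}^\ell c_i\alpha^{\ell-i}\beta^i$, and
\[|c_\ell|\le\frac m{|\beta|^\ell}+|\beta|\sum_{j\ge1}\left|\frac\alpha\beta\right|^j\le1+\beta^2.\]
For each integer $c$ with $|c|\le1+\beta^2$, add a generator $S_c$ and the relation $S_c=\sum_{i:\,c_i=c}y_i$. Finally, add the relation $\sum_ccS_c=0$. The left hand side represents $m$, so the group becomes $\Z/m\Z$, and the presentation becomes balanced.
\end{proof}

\subsection{The proof of Proposition \ref{propBuild}}

We need the theorem of R\"odl \cite{Rodl}: for fixed $v>k$, an $n$-element set has $(1-o(1))\binom nk/\binom vk$ subsets of size $v$ such that any two of them have fewer than $k$ common elements. We call these subsets \emph{cliques}.

We choose the parameters in the following order. Let $0<\varepsilon<\min\{1/2,\gamma_k\}$ be so small that
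\begin{equation}\label{eqEps}
\frac{(1+\varepsilon)\gamma}{\gamma_k-\varepsilon}<(1-\varepsilon)^k.
\end{equation}
Let $\delta=\delta(k)$ be the constant of Lemma \ref{lemWires}, and let $\eta=\delta\varepsilon^k/(3(k+2))$. By \eqref{eqGamma}, \eqref{eqOmega} and \eqref{eqUpper}, there is a nontrivial group $G_0$ such that $v=t_k(G_0)$ satisfies
\[\log|G_0|\ge(\gamma_k-\varepsilon)\binom vk\quad\text{and}\quad\omega(G_0)\le\eta\binom vk.\]
By Lemma \ref{lemCone}, $G_0$ is the group of a balanced frame $(R,F)$ on $[v]$. Apply Lemma \ref{lemAmplifier} to this frame. Fix $L$ so large that $L\log|G_0|\le(1+\varepsilon)\log|\beta|$, and the size of the added list is at most $2(k+2)\eta L\binom vk-5$. From now on, the amplifier is fixed and $n\to\infty$.

Write $G$ as a direct sum of $r(G)$ cyclic groups, and apply Lemma \ref{lemDigits} to each of them with the smallest possible $\ell$. We get a balanced presentation of $G$, which uses at most $\log|G|/\log|\beta|+r(G)$ amplifiers. So the number of copies of $(R,F\setminus F^*)$ in it is at most
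\begin{equation}\label{eqCopies}
\frac{(1+\varepsilon)\gamma}{\gamma_k-\varepsilon}\cdot\frac{\binom nk}{\binom vk}+o(n^k).
\end{equation}
Let $Y$ be the set of all the other generators, and let $\mathcal L$ be the list of all the other relations. These relations involve only $Y$ and the marked rows. By \eqref{eqEps} and \eqref{eqCopies}, for large $n$, the sum of $|Y|$ and the size of $\mathcal L$ is at most
\begin{equation}\label{eqSize}
2(k+2)\eta\binom nk+o(n^k)\le\delta\varepsilon^kn^k.
\end{equation}

Split $[n-1]$ into a set $U$ of size $u=\lceil\varepsilon n\rceil$ and the remaining set $V$. By R\"odl's theorem, \eqref{eqEps} and \eqref{eqCopies}, there are enough cliques in $V$ to give each copy of $(R,F\setminus F^*)$ its own clique. We place each copy into its clique by a uniform random bijection, independently of the others. Different cliques have no common $k$-subset. So we obtain a frame on $V$ which is the disjoint union of the copies, up to signs.

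Consider a $(k-1)$-set $\rho\subset V$. The cliques containing $\rho$ are disjoint outside $\rho$, so there are at most $n/(v-k+1)$ of them. In each of them, the number of marked rows containing $\rho$ is at most $v$, and its expectation is at most
\[\frac{|R^*|(v-k+1)}{\binom vk}\le(k+2)\eta(v-k+1).\]
By Hoeffding's inequality and the union bound, with high probability, every $\rho$ is contained in at most
\[2(k+2)\eta n\le\delta u^k/n^{k-1}\]
marked rows. Together with \eqref{eqSize}, this shows that the conditions of Lemma \ref{lemWires} are satisfied. We get a balanced frame on $[n-1]$ with group $G$. By Lemma \ref{lemCone}, we have $t_k(G)\le n$.

This proves Proposition \ref{propBuild}, and with it, Theorem \ref{thmFixed}.\qed

\section{Open questions}

We have determined $\gamma_k$ only up to an additive error of $1/2$.

\begin{problem}
What is the value of $\gamma_k$? Is $\gamma_k=\frac12\log\frac ke+o(1)$ as $k\to\infty$?
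\end{problem}

Theorem \ref{thmFixed} and \eqref{eqUpper} show that all the limit points of $\log m/\binom{T_k(\Z/m\Z)}k$ lie between $\gamma_k$ and $\frac12\log(k+1)$. Our proof of convergence does not apply to $T_k$, because Lemma \ref{lemAmplifier} needs a square matrix.

\begin{problem}
Is $T_k(\Z/m\Z)=(1+o(1))\,t_k(\Z/m\Z)$ for every fixed $k\ge2$?
\end{problem}

For cyclic groups, Theorem \ref{thmFixed} gains a factor of order $\log k$ over Theorem \ref{thmUniform}. This is not possible when $n/k$ is bounded, since there are too few hypertrees.

\begin{problem}
Is there an absolute constant $c>0$ such that for $2\le k\le n/2-1$, every cyclic group $G$ with
\[\log|G|\le c\min\{\log k,\log(n/k)\}\binom{n-2}k\]
is the homology group of a hypertree in $\mathcal C(n,k)$?
\end{problem}

This would be optimal by \eqref{eqUpper} and by the bound on $|\mathcal C(n,k)|$ in the proof of Proposition \ref{propLower}.

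\end{document}
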